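\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=140mm,height=220mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Cancellation laws \\ for compact and proper metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}{\small
{\bf Abstract.} Lov\'asz's theorems on roots and cancellation are extended from finite relational structures to compact metric structures. Uniqueness of roots, and cancellation of factors having a loop, hold even for proper metric structures. In particular, compact or proper metric spaces whose squares are isometric for the maximum metric are isometric; this answers Ulam's question for that product. At each scale we cut a space into pieces which, after a small quotient, factor uniquely into primes. Invariant measures on the primes then assemble into measures that are multiplicative on products, and these replace the counting of homomorphisms.
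\\
{\bf Keywords:} metric structure, maximum metric, cancellation, strict refinement, homomorphism counting.
\\
{\bf MSC 2020 Classification:} 54E45, 08A05, 03C66, 18A30
}\end{quote}

\section{Introduction}

S.~Ulam asked whether two metric spaces with isometric squares must be isometric; see Problem 77 of the Scottish Book [Mauldin, 2015], and [Ulam, 1960]. There is one such question for each way of metrizing a product. For the Euclidean rule G.~Fournier [1971] gave a counterexample with incomplete spaces. Positive answers come from unique factorization theorems, such as those of S.~Avgustinovich and D.~Fon-Der-Flaass [2000] for finite spaces and of T.~Foertsch and A.~Lytchak [2008] for geodesic spaces of finite affine rank.

This paper concerns the {\em maximum metric}, which gives the product in the category of metric spaces and non-expansive maps. Here factorization is not unique, even for finite spaces. The finite case is nevertheless settled by a theorem of L.~Lov\'asz [1967], who proved by counting homomorphisms that finite relational structures have unique roots. His method has been carried over to certain profinite objects for which the relevant sets of homomorphisms remain finite [Reggio, 2022]. For a general compact metric space these sets are infinite, and to our knowledge the question has remained open.

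We answer it for all {\em proper} spaces, those whose closed balls are compact, and we allow arbitrary additional structure. A {\em metric structure} is a non-empty metric space with a family of closed finitary relations. Products carry the maximum metric and the coordinatewise relations, and isomorphisms are in particular isometries. A {\em loop} is a point $c$ such that $(c,\dots,c)$ belongs to every relation.

\begin{theorem}\label{main}
For proper metric structures $A$, $B$, $C$ of the same signature, each of the following conditions implies that $A\cong B$:
\begin{enumerate}
\item\label{m1} $A^n\cong B^n$ for some $n\geq1$,
\item\label{m2} $A\times C\cong B\times C$, and $C$ has a loop,
\item\label{m3} $A\times C\cong B\times C$, the three structures are compact, and there exist homomorphisms $A\to C$ and $B\to C$.
\end{enumerate}
\end{theorem}

For finite structures with the discrete metric these are the theorems of [Lov\'asz, 1967, 1971]. For the empty signature every point is a loop, so non-empty proper metric spaces have unique roots and cancel without restriction. A continuous operation can be replaced by its graph, so the same holds, for instance, for topological groups with a chosen proper metric. Properness cannot be weakened to completeness and local compactness (see \ref{sharp}), nor can isometry be replaced by homeomorphism [Fox, 1947]. We make no claim about other product metrics.

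The proof has three steps. Section \ref{blocks} establishes a strong form of unique factorization for certain connected objects, which we call blocks. In section \ref{measures} we approximate a compact space by a finite family of blocks, and use their factorizations to construct multiplicative invariants that determine compact structures. In section \ref{proper} these invariants become weights on non-compact blocks, and a second use of factorization gives the proper case.

\section{Preliminaries}

Fix a {\em signature}, that is, a set of relation symbols $R$, each with an arity $k\geq1$. A metric structure $A$ has a closed, possibly empty, subset $R^A\subseteq A^k$ for each symbol. A {\em homomorphism} is a non-expansive map preserving the relations. Finite products are given as follows:
\begin{itemize}
\item the terminal structure $\mathbb T$ has one point, which is a loop,
\item $A\times B$ has $d((a,b),(a',b'))=d(a,a')\vee d(b,b')$ and $R^{A\times B}=R^A\times R^B$.
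\end{itemize}
All finite products, including $\R^m$, carry the maximum metric. Order and maxima in $\R^m$ are coordinatewise, and $\one=(1,\dots,1)$.

A {\em test} $\theta$ in the variables $x_1,\dots,x_N$ is a finite list of expressions, say $m$ of them, each of the form
$$d(x_i,x_j)\qquad\text{or}\qquad\min\big\{1,\dist\big((x_{i_1},\dots,x_{i_k}),R\big)\big\},$$
the distance to the empty set being infinite. It defines a $2$-Lipschitz map $\theta_A\colon A^N\to\R^m$ on every structure. For any homomorphism $f\colon A\to C$ we have
\begin{equation}\label{tests}
\theta_{A\times B}(a,b)=\theta_A(a)\vee\theta_B(b),\qquad \theta_C(fa)\leq\theta_A(a).
\end{equation}
For the empty signature the next lemma can be found in [Gromov, 1999].

\begin{lemma}\label{age}
Compact structures $A$ and $B$ are isomorphic if $\theta_A(A^N)=\theta_B(B^N)$ for every test $\theta$.
\end{lemma}

\begin{proof}
For a test $\theta$ and $a\in A^N$, the condition $\theta_B(fa)=\theta_A(a)$ defines a closed subset of the compact product space $B^A$ of all maps $f\colon A\to B$. Finitely many such conditions can be merged into a single one on a tuple of distinct points, and that one can be met by hypothesis. So some $f$ meets them all. This $f$ preserves distances, and it preserves and reflects the relations because they are closed.

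By symmetry there is a distance-preserving $g\colon B\to A$. A distance-preserving self-map of a compact metric space is onto. Hence $fg$ is onto, and so is $f$.
\end{proof}

\begin{example}\label{sharp}
Consider spaces that are partitioned into clusters, distinct points being at distance $1$ within a cluster and at distance $2$ otherwise. Write $\sum_kc_kx^k$ for the space having $c_k$ clusters of size $2^k$. The product of spaces is then the product of polynomials. As in [Nakayama and Hashimoto, 1950], the identity
$$(1+x+x^2)(1+x^3)=(1+x)(1+x^2+x^4)$$
gives two different factorizations of a finite space into indecomposable ones.

Now put $X_S=\sum_{k\in S}\aleph_0x^k$, so that $X_S\times X_T\cong X_{S+T}$. For $S=\{0,1,2,3,4\}$ and $T=\{0,1,3,4\}$ we have $S+S=S+T=T+T$, although $X_S\not\cong X_T$. So neither \ref{main}--\ref{m1} nor \ref{main}--\ref{m2} suffices for spaces that are merely countable, bounded, complete and locally compact.
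\end{example}

\section{Blocks and their prime factors}\label{blocks}

This section contains the factorization theorem that we shall use twice. It is a version, for a family of relations together with weights, of the strict refinement theorems of J.~Hashimoto [1951] for connected posets and R.~McKenzie [1971] for reflexive relations. We give the proof in full, using the decomposition functions of C.~C.~Chang, B.~J\'onsson and A.~Tarski [1964], here called splittings.

A {\em splitting} of a non-empty set $Z$ is a binary operation $f$ satisfying
$$f(x,x)=x,\qquad f(f(x,y),z)=f(x,z)=f(x,f(y,z)).$$
For any $o\in Z$ the map
\begin{equation}\label{coord}
Z\to f(Z,o)\times f(o,Z)\colon x\mapsto\big(f(x,o),f(o,x)\big)
\end{equation}
is a bijection with inverse $f$. In these coordinates $f$ takes the first coordinate of its first argument and the second coordinate of its second argument. We write $x\equiv_fy$ when $f(x,y)=y$, which means that $x$ and $y$ have the same first coordinate. If $Z$ is a poset and $f$ preserves order, then \eqref{coord} is an isomorphism of posets.

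\begin{lemma}\label{poset}
Let $f$ and $g$ be order-preserving splittings of a connected poset. If $x\equiv_fy$, then $g(x,z)\equiv_fg(y,z)$ for every $z$.
\end{lemma}

\begin{proof}
Suppose first that $x,y,z$ lie in an interval $I=[s,t]$. This interval is closed under $f$ and $g$. Put $e=f(t,s)$. In the coordinates of $f$ one sees that the meet $w\wedge e$ exists in $I$ for every $w\in I$, and equals $f(w,s)$. So two elements of $I$ are related by $\equiv_f$ exactly when they have the same meet with $e$. A meet that exists in a product of posets is computed coordinatewise. In the coordinates of $g$ this gives
$$g(x,z)\wedge e=g(x\wedge e,z\wedge e)=g(y\wedge e,z\wedge e)=g(y,z)\wedge e,$$
as required.

In general, the $\equiv_f$-class of $x$ is the image of $f(x,-)$ and is therefore connected. So we may assume that $x\leq y$. By the first case the conclusion holds for $z=x$. Suppose that it holds for $z$, let $z'$ be comparable with $z$, and let $z_0\leq z_1$ be these two elements in order. The elements $g(x,z)$, $g(y,z)$ and $w=g(x,z')$ all lie in the interval $[g(x,z_0),g(y,z_1)]$. The first case now gives
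$$g(x,z')=g(g(x,z),w)\equiv_fg(g(y,z),w)=g(y,z').$$
By connectedness the conclusion holds for all $z$.
\end{proof}

Fix an index set $\Lambda$, possibly empty. We consider triples $(Z,\rho,u)$ consisting of:
\begin{itemize}
\item a non-empty set $Z$,
\item a symmetric function $\rho\colon Z\times Z\to[0,\infty)$ vanishing on the diagonal,
\item {\em weights} $u_\lambda\colon Z\to[0,\infty)$ for $\lambda\in\Lambda$, none identically zero.
\end{itemize}
In a product of triples, $\rho$ is the maximum of the functions on the factors, and $u_\lambda$ is the product of their weights. An isomorphism is a bijection that preserves $\rho$ exactly, and each $u_\lambda$ up to a positive constant factor depending on $\lambda$.

A {\em step} is a pair $(x,y)$ with $\rho(x,y)=0$. A triple is a {\em block} if:
\begin{itemize}
\item[(B1)] $\rho(x,-)=\rho(y,-)$ implies $x=y$,
\item[(B2)] any two points are joined by a finite sequence of steps,
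\item[(B3)] for each $o\in Z$, the set of points at most two steps from $o$ is a finite union of sets on each of which $\rho$ vanishes identically.
\end{itemize}
A product $Z_1\times Z_2$ is a block if and only if both factors are. For (B1) this follows from the formula
\begin{equation}\label{rows}
\rho_1(x_1,y_1)=\min_{y_2}\rho\big((x_1,x_2),(y_1,y_2)\big).
\end{equation}
For (B2) and (B3) it holds because a step in the product is a pair of steps, and a step may be stationary. A block is {\em prime} if it has more than one point and is not isomorphic to a product of two blocks that both have more than one point.

Call a splitting $f$ of a block {\em admissible} if, for all arguments and all $\lambda$,
\begin{align*}
\rho\big(f(x,y),f(x',y')\big)&\leq\rho(x,x')\vee\rho(y,y'),\\
u_\lambda(f(x,y))\,u_\lambda(f(y,x))&=u_\lambda(x)\,u_\lambda(y).
\end{align*}
The admissible splittings are precisely those coming from decompositions into a product of two blocks. Indeed, the first condition says that \eqref{coord} carries $\rho$ to the maximum of its restrictions to the two factors. The second, used with a point $y$ for which $u_\lambda(y)>0$, writes $u_\lambda$ as a product of functions of the two coordinates. The converse is clear. In particular, the only admissible splittings of a prime block are the two projections.

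\begin{lemma}\label{congruence}
Let $f$ and $g$ be admissible splittings of a block $Z$. If $x\equiv_fy$, then $g(x,z)\equiv_fg(y,z)$ and $g(z,x)\equiv_fg(z,y)$ for every $z$.
\end{lemma}

\begin{proof}
Fix $r\geq0$. For non-empty $S\subseteq Z$ put
$$S^r=\{z\in Z\mid\rho(z,s)\leq r\text{ for all }s\in S\},$$
and let $\mathcal L$ be the set of those $S^r$ that are non-empty, ordered by inclusion. Each $S^r$ is contained in some $\{s\}^r$. For a step $(s,s')$, the set $\{s,s'\}^r$ contains $s$ and lies below both $\{s\}^r$ and $\{s'\}^r$. So $\mathcal L$ is connected, by (B2).

In the coordinates of $f$ we have $S^r=(\mathrm{pr}_1S)^r\times(\mathrm{pr}_2S)^r$. Applying $f$ elementwise to two members of $\mathcal L$ therefore gives
$$f(S^r,T^r)=(\mathrm{pr}_1S)^r\times(\mathrm{pr}_2T)^r=f(S,T)^r.$$
Thus $f$ induces an order-preserving splitting of $\mathcal L$, and $z\mapsto\{z\}^r$ commutes with $f$. The same is true of $g$. From $x\equiv_fy$ we get $\{x\}^r\equiv_f\{y\}^r$, and then \ref{poset} yields
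$$\big\{f(g(x,z),g(y,z))\big\}^r=\big\{g(y,z)\big\}^r.$$
This holds for every $r$, so the two points coincide by (B1). That is the first assertion. For the second, exchange the arguments of $g$.
\end{proof}

\begin{lemma}\label{primes}
Every block is isomorphic to a finite product of prime blocks. Moreover, every isomorphism $\prod_{i\in I}P_i\to\prod_{j\in J}Q_j$ between finite products of prime blocks has the form
$$x\mapsto\big(\varphi_j(x_{\sigma j})\big)_{j\in J}$$
for a bijection $\sigma\colon J\to I$ and isomorphisms $\varphi_j\colon P_{\sigma j}\to Q_j$.
\end{lemma}

\begin{proof}
In a block with more than one point, any point $o$ has within two steps of it a pair of points with $\rho>0$. Otherwise (B2) would put every point within one step of $o$, so that $\rho$ would vanish identically, contrary to (B1). A product of $k$ such blocks therefore has, within two steps of any point, $2^k$ points with pairwise positive $\rho$. By (B3) the number of such factors of a given block is bounded, and a longest factorization consists of primes.

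For the second assertion, identify the two products with one block $Z$ and fix $j$. Let $g$ be the admissible splitting that takes the $Q_j$-coordinate from its first argument and the other $Q$-coordinates from its second. Apply \ref{congruence} with $f$ the analogous splitting for $P_i$. It shows that the $P_i$-coordinate of $g(x,y)$ depends only on $x_i$ and $y_i$; call it $g_i(x_i,y_i)$. Each $g_i$ is a splitting.

For any $o\in Z$, the slice $\{x\mid x_l=o_l\text{ for }l\neq i\}$ is closed under $g$. Restricting to such slices shows that $g_i$ is admissible; to check the condition on $u_\lambda$, choose $o$ with $u_\lambda(o)>0$. Since $P_i$ is prime, $g_i$ is a projection.

Let $I_j$ be the set of those $i$ for which $g_i$ is the first projection. Two points have the same $Q_j$-coordinate if and only if $g(x,y)=y$, that is, if and only if they agree on $I_j$. This defines a bijection $\varphi_j\colon\prod_{i\in I_j}P_i\to Q_j$. It is an isomorphism of blocks, as one sees on the slices $g(Z,o)$, with $o$ again chosen separately for each weight. Since $Q_j$ is prime, $I_j$ has a single element $\sigma j$. Finally, all factors have more than one point, so the bijectivity of the given isomorphism forces that of $\sigma$.
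\end{proof}

\section{Multiplicative measures}\label{measures}

We now turn \ref{primes} into numerical invariants of compact structures, and with them prove \ref{main} in the compact case. Throughout this section $\Lambda$ is empty.

Let $X$ be a non-empty proper metric space and let $\eps>0$. The {\em $\eps$-components} of $X$ are the classes of the equivalence relation generated by $d(x,y)\leq\eps$; they are open and closed. On an $\eps$-component $K$ put
$$\rho(x,y)=\max\{d(x,y)-\eps,\,0\},$$
and identify $x$ with $x'$ when $\rho(x,y)=\rho(x',y)$ for all $y\in K$. Write $q\colon K\to\overline K$ for the quotient map. We record three facts.
\begin{itemize}
\item The function $\rho$ descends to $\overline K$ and makes it a block. Here (B3) holds because a closed ball of radius $2\eps$ is a finite union of sets of diameter at most $\eps$.
\item The fibres of $q$ are closed and have diameter at most $\eps$ (take $y=x'$). In particular they are compact.
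\item The $\eps$-components of $X\times Y$ are the products $K\times L$ of $\eps$-components, and $\overline{K\times L}=\overline K\times\overline L$, by formula \eqref{rows}.
\end{itemize}

Call a block $Z$ {\em compact} if $\rho$ is bounded and $Z$ is compact for the metric
$$\delta(z,z')=\sup_{y\in Z}|\rho(z,y)-\rho(z',y)|.$$
If $K$ is compact then so is $\overline K$, because $q$ is non-expansive. On a product of blocks we have $\delta=\delta_1\vee\delta_2$. Here the inequality $\leq$ is immediate. For the reverse one, the choice $y=(y_1,z'_2)$ gives
$$\rho(z,y)-\rho(z',y)\geq\rho_1(z_1,y_1)-\rho_1(z'_1,y_1),$$
and the remaining cases are symmetric. Hence products and factors of compact blocks are compact.

\begin{lemma}\label{haar}
One can assign to every compact block $Z$ a Borel probability measure $\nu_Z$ of full support, so that all isomorphisms preserve these measures and $\nu_{Z\times Z'}=\nu_Z\otimes\nu_{Z'}$.
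\end{lemma}

\begin{proof}
Choose one block $P$ in each isomorphism class of compact primes. Its automorphisms are $\delta$-isometries, and $\rho$ is $\delta$-continuous. So they form a closed subgroup of the compact isometry group of $(P,\delta)$. Take a probability measure with an atom at each point of a countable dense subset, and average it over this subgroup with respect to Haar measure. The result is invariant and has full support. By invariance it transports unambiguously to every block isomorphic to $P$.

For general $Z$, choose an isomorphism with a finite product of primes and transport the product measure. By \ref{primes} the outcome does not depend on the choice, and both required properties follow.
\end{proof}

A compact structure $A$ has finitely many $\eps$-components. Let $A_\eps$ be the disjoint union of their blocks $\overline K$, and let $q\colon A\to A_\eps$ be the resulting continuous surjection; we write $q$ also for its powers. Give $A_\eps$ the probability measure $\mu_A$ which is the arithmetic mean of the measures $\nu_{\overline K}$. It has full support, it is preserved by the maps that isometries induce, and
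$$(A\times B)_\eps=A_\eps\times B_\eps,\qquad\mu_{A\times B}=\mu_A\otimes\mu_B.$$

For a test $\theta$ and $z\in A_\eps^N$, let $\theta_A^\eps(z)\in\R^m$ be the coordinatewise minimum of $\theta_A$ on the fibre $q^{-1}(z)$. This function is Borel, since the sublevel sets of each coordinate are images of compact sets under $q$. Let $\pi_A$ be the image of $\mu_A^{\otimes N}$ under $\theta_A^\eps$, and let
$$h_A^{\eps,\theta}(t)=\pi_A\{p\in\R^m\mid p\leq t\}\in[0,1]$$
be its distribution function.

For finite $A$ and small $\eps$ this is the proportion of $N$-tuples satisfying a list of constraints, so it generalizes Lov\'asz's homomorphism numbers, suitably normalized. Multiplicative invariants of a similar kind are used by S.~N.~Evans and I.~Molchanov [2017] for metric measure spaces, where the measure is part of the data.

\begin{lemma}\label{invariants}
For compact structures, and for every $\eps$ and $\theta$:
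\begin{enumerate}
\item\label{i1} $h_A^{\eps,\theta}$ is an isomorphism invariant, and $h_{A\times B}^{\eps,\theta}=h_A^{\eps,\theta}\,h_B^{\eps,\theta}$,
\item\label{i2} $\pi_A$ is concentrated on the points within distance $2\eps$ of $\theta_A(A^N)$,
\item\label{i3} the closed ball of radius $4\eps$ around any point of $\theta_A(A^N)$ has positive $\pi_A$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariance is clear from the construction. The fibres for $A\times B$ are products of fibres, so \eqref{tests} gives $\theta^\eps_{A\times B}(z,w)=\theta^\eps_A(z)\vee\theta^\eps_B(w)$. This is at most $t$ exactly when both terms are, which proves the product formula.

The second statement holds because $\theta_A$ is $2$-Lipschitz and the fibres have diameter at most $\eps$.

For the third, let $O$ be the open ball of radius $2\eps$ around $a\in A^N$. The set $A_\eps^N\setminus q(A^N\setminus O)$ is open and contains $qa$, so it has positive measure. The fibre over any point $z$ of this set lies in $O$. Hence each coordinate of $\theta_A^\eps(z)$ is within $4\eps$ of that of $\theta_A(a)$.
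\end{proof}

For a compact structure $C$, write $U_\theta(C)$ for the closed upper set $\theta_C(C^N)+[0,\infty)^m$.

\begin{lemma}\label{separate}
Let $A$, $B$, $C$ be compact structures, with homomorphisms $A\to C$ and $B\to C$. Suppose that, for all $\eps$ and $\theta$,
$$h_A^{\eps,\theta}(t)=h_B^{\eps,\theta}(t)\qquad\text{whenever }t-4\eps\one\in U_\theta(C).$$
Then $A\cong B$.
\end{lemma}

\begin{proof}
Fix $\theta$ and put $U=U_\theta(C)$. By \eqref{tests}, $U$ contains both $\theta_A(A^N)$ and $\theta_B(B^N)$. Call $t\in\R^m$ {\em clear} if either $t\notin U$, or $t-s\one\in U$ for some $s>0$. Each line parallel to $\one$ contains at most one point that is not clear.

If $t$ is clear, then $h_A^{\eps,\theta}(t)=h_B^{\eps,\theta}(t)$ for all sufficiently small $\eps$. When $t-s\one\in U$, this is the hypothesis as soon as $4\eps\leq s$. When $t\notin U$, we have $t+2\eps\one\notin U$ for small $\eps$, and then both sides vanish by \ref{invariants}--\ref{i2}.

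Now let $p\in\theta_A(A^N)$ and $\eta>0$. For all but finitely many $s\in(-\eta,\eta)$, every vertex of the half-open cube
$$Q=p+s\one+(-\eta,\eta]^m$$
is clear. Fix such a cube; it has $p$ in its interior. By inclusion and exclusion, the measure of $Q$ is a signed sum of the values of the distribution function at its vertices. So $\pi_A(Q)=\pi_B(Q)$ for all sufficiently small $\eps$.

The left-hand side is positive for small $\eps$, by \ref{invariants}--\ref{i3}. Then \ref{invariants}--\ref{i2} shows that $p$ is within distance $2\eta+2\eps$ of the compact set $\theta_B(B^N)$. Letting first $\eps$ and then $\eta$ tend to zero, we obtain $p\in\theta_B(B^N)$. By symmetry $\theta_A(A^N)=\theta_B(B^N)$, and \ref{age} applies.
\end{proof}

Taking $C=\mathbb T$, we see that the numbers $h_A^{\eps,\theta}(t)$ embed the monoid of isomorphism types of compact structures in a power of the multiplicative monoid $[0,1]$. Roots are unique in the latter, so \ref{main}--\ref{m1} is sufficient for compact structures.

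Under condition \ref{main}--\ref{m3} we have $h_A^{\eps,\theta}h_C^{\eps,\theta}=h_B^{\eps,\theta}h_C^{\eps,\theta}$. By \ref{invariants}--\ref{i3}, the factor $h_C^{\eps,\theta}(t)$ is positive whenever $t-4\eps\one\in U_\theta(C)$. Dividing by it and applying \ref{separate} gives $A\cong B$.

\section{Proper structures}\label{proper}

It remains to treat \ref{main}--\ref{m1} and \ref{main}--\ref{m2} without compactness. A proper structure is determined by the bounded neighbourhoods of a compact subset, so the task is to find subsets of $A$ and $B$ that match. The weights on blocks serve this purpose.

Let $A$ be a proper structure, let $F\subseteq A$ be non-empty and compact, and let $r>0$. Write $A(F,r)$ for the compact substructure $\{a\mid\dist(a,F)\leq r\}$, with $F$ added as a new unary relation. Then
$$(A\times B)(F\times G,r)=A(F,r)\times B(G,r).$$
Let $\Lambda_0$ be the set of all $\lambda=(r,\eps,\theta,t)$ in which $r,\eps>0$, $\theta$ is a test for the enlarged signature, and $t\geq4\eps\one$. Put
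$$w_\lambda(A,F)=h^{\eps,\theta}_{A(F,r)}(t).$$
These numbers lie in $[0,1]$, are invariant under isomorphisms of pairs, and are multiplicative on products of pairs. If $F$ contains a loop of $A$, then every test vanishes on the corresponding constant tuple, so that all $w_\lambda(A,F)$ are positive by \ref{invariants}--\ref{i3}.

\begin{lemma}\label{marked}
If $w_\lambda(A,F)=w_\lambda(B,G)$ for all $\lambda\in\Lambda_0$, then $A\cong B$.
\end{lemma}

\begin{proof}
Since $U_\theta(\mathbb T)=[0,\infty)^m$, we obtain from \ref{separate} an isomorphism $\varphi_r\colon A(F,r)\to B(G,r)$ for every integer $r\geq1$. For fixed $a\in A$ and large $r$ we have $\dist(\varphi_ra,G)=\dist(a,F)$, so the points $\varphi_ra$ stay in a compact set. Hence the maps $\varphi_r$ converge pointwise, along a non-principal ultrafilter, to some $\varphi\colon A\to B$. Along the same ultrafilter their inverses converge to some $\psi\colon B\to A$.

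Both limits preserve distances, and they preserve the relations because these are closed. Finally $d(\varphi_r^{-1}\varphi a,a)=d(\varphi a,\varphi_ra)$ tends to $0$ along the ultrafilter, so $\psi\varphi$ is the identity. Likewise $\varphi\psi$ is the identity.
\end{proof}

\begin{lemma}\label{last}
Let $A$, $B$, $C$ be proper structures, where $C$ has a loop. If $A^n\times C\cong B^n\times C$ for some $n\geq1$, then $A\cong B$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an isomorphism, let $c$ be a loop of $C$, pick $a\in A$, and write
$$\varphi(a,\dots,a,c)=(b_1,\dots,b_n,c').$$
Choose $\kappa$ larger than $d(c,c')$ and than all $d(b_1,b_i)$. Let $K$, $L$, $M$ be the $\kappa$-components of $a$, $b_1$, $c$ respectively. Then $\varphi$ maps $K^n\times M$ onto $L^n\times M$. It therefore induces a $\rho$-preserving bijection between the quotients at scale $\kappa$,
$$\overline\varphi\colon\overline K^n\times\overline M\to\overline L^n\times\overline M.$$

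For $\lambda\in\Lambda_0$ define functions on $\overline K$, $\overline L$ and $\overline M$ by
$$u_\lambda(x)=w_\lambda(A,q^{-1}x),\qquad v_\lambda(y)=w_\lambda(B,q^{-1}y),\qquad e_\lambda(z)=w_\lambda(C,q^{-1}z).$$
The isomorphism $\varphi$ carries fibres of $q$ to fibres of $q$, and these are products of fibres. So if $\overline\varphi(x_1,\dots,x_n,z)=(y_1,\dots,y_n,z')$, then
\begin{equation}\label{exact}
u_\lambda(x_1)\cdots u_\lambda(x_n)\,e_\lambda(z)=v_\lambda(y_1)\cdots v_\lambda(y_n)\,e_\lambda(z').
\end{equation}
All these functions take values in $[0,1]$, and $e_\lambda(qc)>0$. Taking suprema in \eqref{exact} therefore gives
\begin{equation}\label{sup}
\sup u_\lambda=\sup v_\lambda.
\end{equation}

Let $\Lambda\subseteq\Lambda_0$ consist of those $\lambda$ for which this supremum is positive. With the weights indexed by $\Lambda$, the sets $\overline K$, $\overline L$, $\overline M$ are blocks, and by \eqref{exact} the map $\overline\varphi$ is an isomorphism of blocks. By \ref{primes}, the multiplicity of a prime in a block is well defined, finite, and additive on products. So every prime has the same multiplicity in $\overline K$ as in $\overline L$, and there is an isomorphism $\psi\colon\overline K\to\overline L$.

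For $\lambda\in\Lambda$, the function $v_\lambda\psi$ is a constant multiple of $u_\lambda$, and \eqref{sup} forces the constant to be $1$. For $\lambda\notin\Lambda$ both functions vanish. Hence, for any $x\in\overline K$, the sets $F=q^{-1}x$ and $G=q^{-1}(\psi x)$ satisfy the hypothesis of \ref{marked}.
\end{proof}

The case $C=\mathbb T$ of \ref{last} is \ref{main}--\ref{m1}, and the case $n=1$ is \ref{main}--\ref{m2}. This proves \ref{main}.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item S.~Avgustinovich and D.~Fon-Der-Flaass [2000], Cartesian products of graphs and metric spaces, {\em European J. Combin.} 21, 847--851.
\item C.~C.~Chang, B.~J\'onsson and A.~Tarski [1964], Refinement properties for relational structures, {\em Fund. Math.} 55, 249--281.
\item S.~N.~Evans and I.~Molchanov [2017], The semigroup of metric measure spaces and its infinitely divisible probability measures, {\em Trans. Amer. Math. Soc.} 369, 1797--1834.
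\item T.~Foertsch and A.~Lytchak [2008], The de Rham decomposition theorem for metric spaces, {\em Geom. Funct. Anal.} 18, 120--143.
\item G.~Fournier [1971], On a problem of S.~Ulam, {\em Proc. Amer. Math. Soc.} 29, 622.
\item R.~H.~Fox [1947], On a problem of S.~Ulam concerning Cartesian products, {\em Fund. Math.} 34, 278--287.
\item M.~Gromov [1999], {\em Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser.
\item J.~Hashimoto [1951], On direct product decomposition of partially ordered sets, {\em Ann. of Math.} 54, 315--318.
\item L.~Lov\'asz [1967], Operations with structures, {\em Acta Math. Acad. Sci. Hungar.} 18, 321--328.
\item L.~Lov\'asz [1971], On the cancellation law among finite relational structures, {\em Period. Math. Hungar.} 1, 145--156.
\item R.~D.~Mauldin (ed.) [2015], {\em The Scottish Book}, second edition, Birkh\"auser.
\item R.~McKenzie [1971], Cardinal multiplication of structures with a reflexive relation, {\em Fund. Math.} 70, 59--101.
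\item T.~Nakayama and J.~Hashimoto [1950], On a problem of G.~Birkhoff, {\em Proc. Amer. Math. Soc.} 1, 141--142.
\item L.~Reggio [2022], Polyadic sets and homomorphism counting, {\em Adv. Math.} 410, 108712.
\item S.~M.~Ulam [1960], {\em A collection of mathematical problems}, Interscience.
\end{list}
}

\end{document}
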